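\documentclass[11pt]{article}
\usepackage[T5,T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\loli}{\multimap}
\newcommand{\pto}{\rightharpoonup}
\newcommand{\ev}{\mathrm{eval}}
\newcommand{\Nguyen}{{\fontencoding{T5}\selectfont Nguy\~\ecircumflex n}}

\title{Single-use functions on all orbit-finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single-use function consults each atom of its input at most once. So far, such functions have been defined through their programs, on sets presented by linear types, where currying is not unique. We define them instead as the functions that preserve a certain structure, which can be put on every orbit-finite set. The resulting category is symmetric monoidal closed, with unique currying and orbit-finite function spaces, and on linear types it has exactly the previously known functions. This answers a question of Boja\'nczyk, \Nguyen\ and Stefa\'nski. For their original function spaces, we find the optimal size, which is $\Theta(2^n)$, and a necessary and sufficient condition for existence over an arbitrary structure of atoms.
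\end{abstract}

\section{Introduction}

Let $\A$ be an infinite set of names, called atoms. A set built from atoms is orbit-finite if renaming atoms leaves only finitely many different elements. Much of automata theory can be carried out with such sets in place of finite ones~\cite{slightly}. The main exception is anything that needs a function space: already the functions from $\A$ to the Booleans include the indicators of all finite sets, and these form infinitely many orbits.

The single-use restriction~\cite{BS,thesis} removes this difficulty by allowing a function to use each input atom only once. Boja\'nczyk, \Nguyen\ and Stefa\'nski~\cite{BNS} developed it into a category. Its objects are linear types, built from $1$ and $\A$ using a sum $+$ and two products $\otimes$ and $\with$. Its morphisms are generated from a list of prime functions. Their main theorem gives, for any two linear types, a third one that supports evaluation and currying. The elements of this type are codes of functions, and a function may have several codes, so currying is not unique. Also, most orbit-finite sets are not linear types.

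\begin{example}\label{ex:pairs}
Consider the set of unordered pairs $\{a,b\}$ of distinct atoms. One expects the question ``does the pair contain Ann?'' to be single-use, since it compares each element with Ann once. One does not expect this of ``does it contain Ann or Bob?''. The prime functions do not decide the matter, because no linear type describes this set.
\end{example}

Both defects can be repaired by equipping linear types with partial equivalence relations~\cite[Appendix~B]{BNS}. A function is then single-use if it has a program that works on the chosen presentations. The authors of~\cite{BNS} do not regard this as a satisfactory definition. They leave it as an open problem to find extra structure on a set, perhaps a group or semigroup action, that determines the single-use functions~\cite[Section~3.1]{BNS}. Stefa\'nski likewise asks for a semantic definition and for its extension to all orbit-finite sets~\cite[Section~2.2]{thesis}.

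\subparagraph{Contributions of this paper.}
Our main result, Theorem~\ref{thm:main}, solves this problem. The structure is a family of partial maps $\A^k\pto X$, called plots, which satisfies three axioms. Single-use functions are those that preserve plots. They form a symmetric monoidal closed category, in which the function space is the set of single-use functions itself. A boundedness condition singles out a closed subcategory whose underlying sets are exactly the orbit-finite sets.

The substantial step is that, on linear types, preserving plots is the same as being generated by the prime functions. This is not built into the definition. Plots have plain tuples of atoms as inputs, so they cannot directly express that only one half of an input $x\with y$ may be used. The proof enforces this by hiding the two halves behind atoms that act as locks. As a corollary, the single-use functions on linear types are the equivariant maps for an explicit monoid action. This action is on an extension of the underlying set, and we show that no action on the underlying set itself can work.

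We then strengthen the theorem of~\cite{BNS} within its own category. We give a new proof, which yields function spaces of size $O(2^n)$ for types of total size $n$, and we give a matching lower bound (Theorem~\ref{thm:size}). We show that unique currying is impossible in that category. We also give an exact condition for function spaces to exist over any structure, with infinite vocabularies and function symbols allowed (Theorem~\ref{thm:range}). None of our proofs relies on the game semantics of~\cite{BNS}.

Several tools come from elsewhere. Describing a space by its plots is the method of diffeological and quasi-Borel spaces~\cite{BH,HKSY}. Our tensor and function space follow Day convolution~\cite{Day} and the separated product of nominal sets~\cite{Pitts}. Related structures characterise sequential functionals in~\cite{OR,MMS}. The upper bound on size adapts Maehara's method and uniform interpolation, see~\cite{GJK,ATJ}; that a syntactic proof might exist is suggested in a footnote of~\cite{BNS}. The counterexample behind Proposition~\ref{prop:arity} adapts a non-causal process of Ara\'ujo, Gu\'erin and Baumeler~\cite{AGB}.

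\section{Sets with atoms and linear types}

Except in Section~\ref{sec:beyond}, $\A$ is an infinite relational structure whose vocabulary is finite and contains equality. We write $r$ for the largest arity. The basic example is a countable set with equality only.

Suppose that the automorphisms of $\A$ act on a set. A tuple of atoms \emph{supports} an element if every automorphism that fixes the tuple fixes the element. In a \emph{set with atoms}, every element is supported by some finite tuple. Automorphisms act on partial functions by $(\pi f)(x)=\pi(f(\pi^{-1}x))$. An object is \emph{equivariant} if the empty tuple supports it. A set with atoms is \emph{orbit-finite} if it has finitely many orbits, and $\A$ is \emph{oligomorphic} if all its finite powers are orbit-finite. Over oligomorphic atoms, orbit-finite sets are closed under products, and each of them has finitely many subsets with a given support~\cite{slightly}.

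A \emph{linear type} is an expression built from $1$ and $\A$ using $+$, $\otimes$ and $\with$. It denotes a nonempty set, with $+$ read as disjoint union and both $\otimes$ and $\with$ read as Cartesian product. Its \emph{size} is the number of leaves in the expression. We write $2$ for $1+1$, and $\A^k$ for the $k$-th tensor power. To keep the two notions apart, we use the word \emph{definable} for the single-use functions of~\cite{BNS}.

\begin{definition}
The \emph{definable} functions between linear types form the least class that is closed under composition and the combinators $f+g$, $f\otimes g$, $f\with g$, and contains these prime functions:
\begin{enumerate}
\item identities, all constants $1\to\A$, and each relation of the vocabulary as a function $\A^n\to2$;
\item projections, symmetry and associativity for $\otimes$, and $X\to X\otimes1$;
\item injections, symmetry and associativity for $+$, and the co-diagonal $X+X\to X$;
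\item projections for $\with$, and the diagonal $X\to X\with X$;
\item distributivity $X\otimes(Y+Z)\to(X\otimes Y)+(X\otimes Z)$.\footnote{Table~2 of~\cite{BNS} has two further laws. The first follows from the diagonal and the projections. In the second, the printed type and formula disagree. We read it as $X+(Y\with Z)\to(X+Y)\with(X+Z)$, which follows in the same way. The map $X\with(Y+Z)\to(X\with Y)+(X\with Z)$ cannot be admitted, since it allows one to test an atom and keep it.}
\end{enumerate}
\end{definition}

A \emph{weak function space} for linear types $V,W$ is a linear type $T$ with a definable function $\ev:T\otimes V\to W$, such that every definable $f:X\otimes V\to W$ equals $\ev\circ(h\otimes\mathrm{id})$ for some definable $h:X\to T$. The main theorem of~\cite{BNS} says that weak function spaces exist.

\section{Single-use sets and functions}

\subsection{Plots}

We think of the coordinates of $\A^I$, for a finite set $I$, as \emph{registers}. Informally, a plot of $X$ is a way to produce an element of $X$ from registers that may each be read once.

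\begin{definition}[Single-use set]
A \emph{single-use set} is a set with atoms $X$ together with a family of equivariant partial functions $\A^I\pto X$, for finite sets $I$. These are called \emph{plots}, and must satisfy the following axioms.
\begin{enumerate}
\item[(P1)] Every element is a value of some plot. Nowhere defined functions are plots.
\item[(P2)] If $p:\A^I\pto X$ is a plot and $\iota:I\to J$ is injective, then every equivariant restriction of $v\mapsto p(v\circ\iota)$ is a plot $\A^J\pto X$.
\item[(P3)] If $p_0,p_1:\A^I\pto X$ are plots and $R$ is an $n$-ary relation of the vocabulary, then
\[
(a_1,\dots,a_n,v)\ \mapsto\ \text{if $R(a_1,\dots,a_n)$ then $p_1(v)$ else $p_0(v)$}
\]
is a plot, whose registers are $I$ and $n$ new ones.
\end{enumerate}
\end{definition}

The single-use restriction lies in the injectivity of $\iota$ and in the freshness of the tested registers. Any family of equivariant partial functions whose values cover $X$ \emph{generates} a least structure of this kind.

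\begin{definition}[Single-use function]\label{def:su}
A function $f:X\to Y$ between single-use sets is \emph{single-use} if it is supported by a tuple $\bar c$ such that, for every plot $q$ of $X$, the partial function
\[
(\pi\bar c,\,v)\ \mapsto\ (\pi f)(q(v))\qquad(\pi\text{ an automorphism})
\]
is a plot of $Y$. It is \emph{strict} if $\bar c$ can be taken empty, that is, if $f$ is equivariant and maps plots to plots.
\end{definition}

The tuple $\bar c$ may repeat atoms. It is a support that also counts how often each constant is needed.

For plots $p,q$, let $p\otimes q$ be the map $(u,v)\mapsto(p(u),q(v))$ on the disjoint union of their registers. We use the following constructions.
\begin{itemize}
\item The set $1$ is generated by the total map with no registers, and $\A$ by the identity map.
\item The disjoint union $X+Y$ is generated by the plots of $X$ and of $Y$.
\item $X\otimes Y$ is the set of pairs, generated by the maps $p\otimes q$.
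\item $X\with Y$ is the set of pairs, and its plots are the maps $v\mapsto(p(v),q(v))$, for plots $p,q$ with the same registers and domain.
\item $X\loli Y$ is the set of single-use functions from $X$ to $Y$. An equivariant partial map $P$ into it is a plot if $(u,v)\mapsto P(u)(q(v))$ is a plot of $Y$ for every plot $q$ of $X$.
\item An equivariant subset keeps the plots with values in it. A quotient by an equivariant equivalence relation is generated by the images of plots.
\end{itemize}
In particular, every linear type is a single-use set.

\begin{example}
The set in Example~\ref{ex:pairs} is a quotient of a subset of $\A\otimes\A$. The question about Ann is single-use, with $\bar c=(\text{Ann},\text{Ann})$. The question about Ann or Bob is not. Indeed, if one element of the pair is fixed to a third name, then a single equality test on the other element would have to separate Ann and Bob from all remaining atoms.
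\end{example}

\subsection{Function spaces}

To get orbit-finite function spaces, we must exclude structures with too many plots. A \emph{section} of a plot is the partial function obtained by fixing the atoms in some registers. The other registers are called \emph{free}.

\begin{definition}
A single-use set $X$ is \emph{bounded} if it is orbit-finite and for each $k$ there is a number $b(k)$ with the following property. Every section of a plot with at most $k$ free registers extends to a partial function into $X$ that is supported by at most $b(k)$ atoms.
\end{definition}

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item Single-use sets and functions form a symmetric monoidal closed category, with tensor $\otimes$, function space $\loli$, product $\with$ and coproduct $+$. In particular, application is single-use, and every single-use $f:Z\otimes X\to Y$ has a unique single-use currying $Z\to(X\loli Y)$.
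\item Let $\A$ be oligomorphic. The bounded sets include $1$ and $\A$, and are closed under $\otimes$, $\loli$, $\with$, $+$, equivariant subsets and equivariant quotients. Every orbit-finite set carries a canonical bounded structure.
\item For a function $f:X\to Y$ between linear types, the following are equivalent:
\begin{enumerate}
\item $f$ is definable;
\item $f$ is single-use;
\item $f\circ q$ is single-use for every $k$ and every single-use $q:\A^k\to X$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Items 1 and 2 are proved in Appendix~\ref{app:closed}, and item 3 in Appendix~\ref{app:types}. By item 3, the category of~\cite{BNS} is a full monoidal subcategory of ours. We do not claim the same for its extension by partial equivalence relations.

\subsection{A monoid action}

Let $\mathcal W$ be the monoid of finite partial functions from $\N$ to $\A$, with overwriting as multiplication. Its elements are instructions that write atoms into registers. For a linear type $X$, let $X^\sharp$ consist of the total sections of plots, with free registers taken from $\N$, viewed as functions $\A^\N\to X$. The monoid acts on $X^\sharp$ by performing the writes before the function is evaluated. The fixed points are the constant functions, which we identify with the elements of $X$.

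\begin{corollary}\label{cor:action}
For linear types $X$ and $Y$, restriction to fixed points is a bijection between the $\mathcal W$-equivariant maps $X^\sharp\to Y^\sharp$ and the definable functions $X\to Y$.
\end{corollary}

One might hope for an action on $X$ itself. The next result rules this out, along with every other structure made of relations of bounded arity. For a semigroup action, take the binary relations that are graphs of the acting elements. The family $\mathcal F$ allows for finitely supported functions as well as equivariant ones.

\begin{proposition}\label{prop:arity}
Let $k\in\N$, let $G$ be a set, and let $\mathcal F$ be a family of subsets of $G$ closed under finite intersections. There is no way to equip each linear type $X$ with $k$-ary relations $R^g_X$, for $g\in G$, so that a function is definable if and only if, for some $F\in\mathcal F$, it preserves $R^g$ for all $g\in F$.
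\end{proposition}

The corollary is proved in Appendix~\ref{app:types}, and the proposition in Appendix~\ref{app:negative}.

\section{Function spaces as linear types}

Unique currying cannot be obtained by choosing the weak function spaces more carefully. The obstruction does not even involve atoms.

\begin{proposition}\label{prop:unique}
In no weak function space for $V=2\with2$ and $W=2$ is the function $h$ always unique.
\end{proposition}

Weak function spaces remain useful as concrete representations of $V\loli W$, so it is natural to ask how large they must be. No explicit bound is given in~\cite{BNS}.

\begin{theorem}\label{thm:size}
Linear types $V,W$ of total size $n$ have a weak function space of size $O(2^n)$, where the constant depends only on the vocabulary. For $n\ge2$, every weak function space for $V=\A^{n-1}$ and $W=\A$ has size at least $2^{n-1}$.
\end{theorem}

The proofs are in Appendices~\ref{app:negative} and~\ref{app:size}, respectively.

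\section{Beyond finite relational vocabularies}\label{sec:beyond}

In this section, $\A$ is any infinite structure with equality. Its vocabulary may be infinite, and each function symbol gives a further prime function $\A^n\to\A$. Section~4 of the arXiv version of~\cite{BNS} states that weak function spaces exist whenever the vocabulary is relational and has finitely many relations of each arity. This hypothesis is too weak, because arguments of a relation can be filled with constants.

\begin{example}
Extend the equality atoms with the relations $x\in\{y_1,\dots,y_n\}$, one for each $n$. The indicator of every finite set is then a definable function $\A\to2$. In a weak function space, however, $\ev(t,-)$ is supported by the constants of $\ev$ and the boundedly many atoms of $t$. So there is no weak function space for $\A$ and $2$.
\end{example}

The exact condition is that the arguments of a single test or term can be summarised in bounded space. Call a term or atomic formula \emph{read-once} if each of its variables occurs once.

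\begin{theorem}\label{thm:range}
The following are equivalent.
\begin{enumerate}
\item All pairs of linear types have weak function spaces.
\item For each $k$ there are linear types $U_k,U'_k$ and definable functions
\[
e_k:U_k\otimes\A^k\to2,\qquad e'_k:U'_k\otimes\A^k\to\A
\]
with the following property. Every read-once atomic formula in variables $\bar x,y_1,\dots,y_k$ equals $e_k(h(\bar x),\bar y)$ for some definable $h$, and every read-once term in such variables equals $e'_k(h(\bar x),\bar y)$ for some definable $h$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:size}. For example, the condition holds in every infinite monoid with multiplication as a function symbol. There, a read-once term has the form $u_0y_{\sigma(1)}u_1\cdots y_{\sigma(k)}u_k$, where the $u_i$ are products of disjoint groups of variables from $\bar x$. So it is summarised by a permutation and $k+1$ atoms, and equations are handled likewise. Compare~\cite{NNP}, where a closed category is built for string-valued registers without tests.

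\section{Automata and monoids}

We return to finite relational vocabularies, and assume that $\A$ is oligomorphic. A \emph{bounded automaton} over a bounded alphabet $\Sigma$ has a bounded set of states $Q$ and a strict transition function $Q\otimes\Sigma\to Q$. Its initial state and its set of accepting states are equivariant. Orbit-finite monoids are understood to have equivariant multiplication, and to recognise languages through equivariant homomorphisms and accepting sets.

\begin{theorem}\label{thm:monoid}
Let $\Sigma$ be bounded, and let $h:\Sigma^*\to M$ be an equivariant homomorphism onto an orbit-finite monoid. Then $M$ carries a bounded structure for which the multiplication $M\otimes M\to M$ and the restriction of $h$ to $\Sigma$ are strict. Bounded automata and orbit-finite monoids recognise the same languages over $\Sigma$.
\end{theorem}

The proof is in Appendix~\ref{app:closed}. The equivalence of~\cite{BS} between single-use automata and orbit-finite monoids has a stronger conclusion, since its state spaces are built from $1$ and $\A$ by sums and products. It is specific to equality atoms and alphabets of that form. Theorem~\ref{thm:monoid} applies to all orbit-finite alphabets and all the atoms considered in this section.

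\appendix

\section{The closed structure}\label{app:closed}

\subsection{Generators}

A \emph{decision tree} over a generating family is a finite binary tree whose inner nodes test relations on registers. Each leaf is labelled by a generator with injectively renamed registers, or by a nowhere defined function. No register may occur twice along a branch, counting the leaf.

The plots of a generated structure are exactly the equivariant restrictions of functions computed by decision trees. Indeed, such functions are plots by the axioms, and they satisfy the axioms.

Given a section of such a plot, substitute the fixed atoms into the tree. Then replace each test that reads no free register by the subtree it selects. We call the result the \emph{pruned tree}. Each of its tests consumes a free register, so its depth is at most the number of free registers.

\begin{lemma}\label{lem:gen}
Let $F:X_1\times\dots\times X_n\to Y$ be equivariant, and fix a generating family for each $X_i$. If $F\circ(p_1\otimes\dots\otimes p_n)$ is a plot whenever all $p_i$ are generators, then it is a plot whenever all $p_i$ are plots.
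\end{lemma}

\begin{proof}
Fix all the $p_i$ but one. The choices of the remaining one for which the composite is a plot include the nowhere defined functions, and are closed under (P2) and (P3). So we may pass from generators to plots one argument at a time.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, item 1}

The constructions that are not given by generators inherit (P2) and (P3) from their ingredients. For (P1), use disjoint registers in the case of $\with$, restriction in the case of subsets, and the plot $\pi\bar c\mapsto\pi f$ in the case of $\loli$.

Apply Lemma~\ref{lem:gen} to identity functions. By induction on $n$, every bracketing of $X_1\otimes\dots\otimes X_n$ is generated by the maps $p_1\otimes\dots\otimes p_n$, where the $p_i$ are generators. A check on generators now shows that the following are strict:
\begin{itemize}
\item the associativity, symmetry and unit bijections for $\otimes$, and their inverses;
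\item the projections from $\otimes$, distributivity over $+$, and the relations $\A^n\to2$;
\item the tensor of two strict functions.
\end{itemize}
Directly from the definitions, $\with$ is a product and $+$ is a coproduct for strict functions.

Let $g:Z\times X\to Y$ be equivariant. Then $g$ is strict on $Z\otimes X$ if and only if $z\mapsto g(z,-)$ is a strict function $Z\to(X\loli Y)$. Both conditions say that
\[
(u,v)\mapsto g(p(u),q(v))
\]
is a plot for all plots $p,q$. This also ensures that $g(z,-)$ is single-use: write $z=p(\bar c)$ and restrict $p$ to the orbit of $\bar c$. In particular, application $(X\loli Y)\otimes X\to Y$ is strict. We obtain:
\begin{quote}
$(\dagger)$ A function $f:X\to Y$ is single-use if and only if $f=g(z,-)$ for some single-use set $Z$, some $z\in Z$ and some strict $g:Z\otimes X\to Y$.
\end{quote}
By $(\dagger)$, constants are single-use. Single-use functions are closed under composition, tensor, pairing into $\with$ and case analysis on $+$. In each case one takes the tensor of the two parameter sets $Z$, using projections for pairing, and projections and distributivity for case analysis.

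Finally, let $f:Z\otimes X\to Y$ be single-use, say $f=g(w,-,-)$ with $g$ strict. The function $(w',z)\mapsto g(w',z,-)$ is strict, so $z\mapsto f(z,-)$ is single-use by $(\dagger)$. Conversely, composing with application turns a single-use function $Z\to(X\loli Y)$ into a single-use function $Z\otimes X\to Y$. These operations are the usual currying bijection for sets. Uniqueness, naturality and coherence are therefore inherited from sets. \qed

\subsection{Proof of Theorem~\ref{thm:main}, item 2}

It suffices to check boundedness on generators. Suppose that their sections satisfy the condition with a bound $b$. A section with at most $k$ free registers has a pruned tree with at most $2^k$ leaves and fewer than $2^k$ tests. Replace each leaf by an extension supported by $b(k)$ atoms. The resulting function extends the section and is supported by at most $2^k(b(k)+r)$ atoms.

This deals with $1$, $\A$, $+$ and quotients. It also deals with $\otimes$, since a section of $p\otimes q$ is a pair of sections. For $\with$, pair the two extensions on their common domain. For an equivariant subset, restrict the extension to the preimage of the subset. In all these cases the underlying set is orbit-finite.

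Consider $X\loli Y$, with $X$ and $Y$ bounded. Since $X$ is orbit-finite, it is covered by finitely many plots $q_1,\dots,q_s$, say with at most $\ell$ registers each. Let $P(u,-)$ be a section of a plot of $X\loli Y$, with at most $k$ free registers. For each $j$, the map
\[
(v,w)\mapsto P(u,v)(q_j(w))
\]
is a section of a plot of $Y$. So it has an extension $G_j$ supported by $b_Y(k+\ell)$ atoms. Define $G(v)$ to be the function $f\in X\loli Y$, if there is one, such that $f(q_j(w))=G_j(v,w)$ for all $j$ and all $w$ in the domain of $q_j$. There is at most one such $f$, because the $q_j$ cover $X$. Then $G$ extends $P(u,-)$ and is supported by $s\cdot b_Y(k+\ell)$ atoms.

Taking $k=0$ shows that the elements of $X\loli Y$ have supports of bounded length. Tuples of that length form finitely many orbits, and each tuple supports finitely many subsets of $X\times Y$. Hence $X\loli Y$ is orbit-finite, and so it is bounded.

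Lastly, let $X$ be any orbit-finite set. For each $x\in X$ and each shortest tuple $\bar c$ supporting $x$, take the generator $\pi\bar c\mapsto\pi x$. This family depends only on the group action. Its members have boundedly many registers, and each of their sections is supported by the substituted atoms. So the generated structure is bounded. \qed

\subsection{Proof of Theorem~\ref{thm:monoid}}

Generate a structure on $M$ by the maps
\[
(v_1,\dots,v_n)\mapsto h(q_1(v_1))\cdots h(q_n(v_n)),
\]
where $n\ge0$ and the $q_i$ are plots of $\Sigma$ on disjoint registers. These cover $M$. The restriction of $h$ is strict, and so is multiplication, by Lemma~\ref{lem:gen}.

Let every element of $M$ be supported by $d$ atoms. In a nonempty section of a generator with at most $k$ free registers, at most $k$ factors contain a free register. The other factors multiply out to at most $k+1$ elements of $M$. So the section has an extension supported by $(k+1)d+k\,b_\Sigma(k)$ atoms, and $M$ is bounded.

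A monoid that recognises a language, restricted to the image of its homomorphism, is therefore a bounded automaton for that language. Conversely, the state transformations of a bounded automaton are compositions of single-use functions. They form an equivariant submonoid of $Q\loli Q$, which is orbit-finite. \qed

\section{Single-use functions on linear types}\label{app:types}

This section proves item 3 of Theorem~\ref{thm:main}. The implications from (a) to (b) and from (b) to (c) follow from Appendix~\ref{app:closed}. Call a function \emph{admissible} if it satisfies (c). We must show that admissible functions are definable.

\subsection{Rules}

A \emph{context} $\Gamma$ is a finite list of linear types, called \emph{components}, which stands for their tensor product. Each rule below states when it \emph{applies} to a function $f:\Gamma\to Y$, and lists its \emph{premises}. They are the rules of an affine sequent calculus, read as properties of $f$. The \emph{left rules} are as follows.
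\begin{description}
\item[Drop.] The function does not depend on some component. The premise is $f$ without it.
\item[Split.] Some component is $X_1\otimes X_2$. The premise is $f$ with $X_1,X_2$ as separate components.
\item[Case.] Some component is $X_1+X_2$. The premises are the restrictions to the two summands.
\item[Choose.] Some component is $X_1\with X_2$, and $f$ does not depend on one of its halves. The premise is $f$ with this component replaced by the other half.
\item[Test.] Some relation, applied to constants and to distinct components of type $\A$, has both outcomes possible, and $f$ depends on these components only through the outcome. The premises are the two resulting functions of the other components.
\end{description}
There is one \emph{right rule} for each form of $Y$.
\begin{itemize}
\item For $Y=1$, it always applies and has no premises.
\item For $Y=\A$, it applies if $f$ is constant or returns a component of type $\A$. It has no premises.
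\item For $Y=Y_1+Y_2$, it applies if all values lie in one summand. The premise is $f$ as a function into that summand.
\item For $Y=Y_1\with Y_2$, it always applies. The premises are the two coordinates of $f$.
\item For $Y=Y_1\otimes Y_2$, it applies if $\Gamma$ can be partitioned into $\Gamma_1,\Gamma_2$ so that $f=f_1\otimes f_2$, with $f_i:\Gamma_i\to Y_i$. The premises are $f_1$ and $f_2$.
\end{itemize}

We record three properties of the rules.
\begin{enumerate}
\item Each premise has fewer nodes than $f$ in the syntax trees of its context and output type.
\item If all premises are definable, then so is $f$. Case uses distributivity and the co-diagonal. Test evaluates the relation and then proceeds like Case. The right rule for $\with$ uses the diagonal. The other rules use constants, projections, injections and rearrangements of $\otimes$.
\item Each premise is obtained by composing $f$, on either side, with definable functions. On the input side, we insert constants, apply an injection or rebracket. On the output side, we project, or retract a sum onto one summand by sending the other to a constant. So premises inherit both admissibility and definability.
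\end{enumerate}
By induction, it remains to prove the following.

\begin{proposition}\label{prop:rule}
Some rule applies to every admissible function.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:rule}}

Suppose that $f:\Gamma\to Y$ is admissible and no rule applies. Then each component is either $\A$ or of the form $X_1\with X_2$. We call the latter a \emph{box}. The function depends on every component, and on both halves of every box. The type $Y$ is $\A$, a sum or a tensor.

\subparagraph{Restricting the boxes.}
For each box $j$, we will choose finite nonempty sets $F_j$ and $G_j$ of values for its two halves. Let $\Omega$ be the set of inputs in which each box $j$ lies in $F_j\times G_j$, with the atom components unrestricted. Let $f_\Omega$ be the restriction of $f$ to $\Omega$.

For a nonempty set $K$ of atom components, call two assignments to $K$ \emph{equivalent} if they give the same value of $f$ for every choice of the other components. Define \emph{$\Omega$-equivalence} in the same way using $f_\Omega$; it is coarser than equivalence. We choose the sets large enough that:
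\begin{enumerate}
\item[(i)] $f_\Omega$ depends on both halves of every box.
\item[(ii)] For every $K$, either $\Omega$-equivalence has at least three classes, or it coincides with equivalence.
\item[(iii)] If $Y=\A$, then $f_\Omega$ is not constant and does not return an atom component. If $Y$ is a sum, then $f_\Omega$ has values in both summands. If $Y$ is a tensor, then the two coordinates of $f_\Omega$ depend on a common component.
\end{enumerate}
Each requirement is met by placing finitely many witnessing inputs in $\Omega$. For (ii), take representatives of three equivalence classes, or of all classes if there are fewer, and inputs that separate them. For (iii), witnesses exist because the right rule does not apply to $f$.

\subparagraph{Locking the boxes.}
Choose a number $N$ and sequences $\alpha_j:\N\to F_j$ and $\beta_j:\N\to G_j$ with the following property. Every ordered pair of elements of $F_j$, equal or not, occurs as $(\alpha_j(s),\alpha_j(s+1))$ for some $s<N$, and likewise for $G_j$ and $\beta_j$.

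Fix distinct atoms $c,d,e$. Give each box $2N+r$ new registers, called its \emph{locks}. If $s$ locks of box $j$ hold $c$ and $t$ of them hold $d$, we fill the box with
\[
\alpha_j(s)\with\beta_j(t).
\]
This function of the locks is definable. Each half tests every lock once and outputs a constant, and the diagonal lets the two halves share the locks. Let $g:\A^m\to Y$ be the composition of $f$ with these functions. Its registers are the locks and the atom components of $\Gamma$. Since $f$ is admissible, $g$ is single-use.

Let $M$ be a set of at most $r$ locks. For each box, the locks outside $M$ can realise any two counts $s,t\le N$. This has two consequences.
\begin{enumerate}
\item[(A)] If all locks in $M$ hold $e$, the other registers can still produce every input in $\Omega$.
\item[(B)] Let $x\in M$ be a lock of box $j$, and let the other locks in $M$ hold $e$. Let $\varphi$ be a function on $\Omega$ that depends on the first half of box $j$. Then, for some contents of the registers outside $M$, the value of $\varphi$ for $x=c$ differs from its values for $x=d$ and for $x=e$. The same holds for the second half, with $c$ and $d$ exchanged.
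\end{enumerate}
To see (B), suppose that changing box $j$ from $a\with b$ to $a'\with b$ changes $\varphi$, for some values of the other components. Produce those values, and let the locks of box $j$ outside $M$ have counts $s,t<N$ such that
\[
\alpha_j(s)=a,\qquad \alpha_j(s+1)=a',\qquad \beta_j(t)=\beta_j(t+1)=b.
\]
Then $x=c$ produces $a'\with b$, while $x=d$ and $x=e$ both produce $a\with b$.

\subparagraph{The first step of a tree for $g$.}
Apply Definition~\ref{def:su} to $g$ and the identity plot of $\A^m$. It shows that $g$ is a total section of a plot of $Y$. Since $Y$ is $\A$, a sum or a tensor, its structure is given by generators, and so $g$ is computed by a pruned tree.

Suppose first that the root is a test. It reads a set $K$ of atom components and a set $M$ of at most $r$ locks, and the rest of the tree reads none of these registers.
\begin{itemize}
\item Assume $K\neq\emptyset$. Put $e$ in all locks of $M$, so that the root becomes a test on $K$ with constants. By (A), two assignments to $K$ with the same outcome are $\Omega$-equivalent. Thus there are at most two $\Omega$-classes, and by (ii) such assignments are equivalent. Both outcomes occur, since $f$ depends on $K$. So the rule Test applies to $f$, a contradiction.
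\item Assume $K=\emptyset$. Take $x\in M$ and put $e$ in the other locks of $M$. Two of the values $c,d,e$ for $x$ give the same outcome. They therefore give the same value of $g$, whatever the registers outside $M$ hold. But by (i) and (B), any two of these three values can be distinguished, a contradiction.
\end{itemize}

Suppose now that the root is a leaf, so that $g$ is a section of a generator of $Y$.
\begin{itemize}
\item If $Y=\A$, then $g$ is constant or returns a register. It cannot return a lock, since it treats all contents of a lock other than $c,d$ alike. The other possibilities contradict (iii) and (A).
\item If $Y$ is a sum, then $g$ has values in one summand only, which contradicts (iii) and (A).
\item If $Y$ is a tensor, then the two coordinates of $g$ read disjoint sets of registers. By (iii), the coordinates of $f_\Omega$ depend on a common component. If it is an atom, then both coordinates of $g$ depend on it, by (A). If it is a box, then each coordinate of $f_\Omega$ depends on one of its halves, so by (B) both coordinates of $g$ depend on every lock of that box. Either way we have a contradiction.
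\end{itemize}
This proves the proposition, and completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary~\ref{cor:action}}

By Definition~\ref{def:su} and Lemma~\ref{lem:gen}, the elements of $X^\sharp$ are the functions $v\mapsto q(v_0,\dots,v_{k-1})$ with $q:\A^k\to X$ single-use. So composition with a definable function is a $\mathcal W$-equivariant map.

Conversely, let $\Phi:X^\sharp\to Y^\sharp$ be $\mathcal W$-equivariant. It preserves fixed points, so it restricts to a function $f:X\to Y$. Take $p\in X^\sharp$ and $v\in\A^\N$. Let $\sigma\in\mathcal W$ agree with $v$ on all registers used by $p$ or $\Phi(p)$. Then $\sigma p$ is the constant $p(v)$, and $\sigma\Phi(p)$ is the constant $\Phi(p)(v)$. Equivariance gives $\Phi(p)(v)=f(p(v))$. Thus $\Phi$ is composition with $f$. In particular $f$ is admissible, and hence definable. \qed

\section{Weak function spaces}\label{app:size}

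\subsection{Proof of Theorem~\ref{thm:size}}

\subparagraph{Upper bound.}
For a constant $C$ chosen below, define $T_0=1$ and
\[
T_n\;=\;2^{\otimes Cn}\ \otimes\ \A^r\ \otimes\ (T_{n-1}\with T_{n-1})\ \otimes\ T_{\lfloor n/2\rfloor}.
\]
The size $t_n$ of this type satisfies $t_n=2t_{n-1}+t_{\lfloor n/2\rfloor}+O(n)$. It is increasing, so $t_n\le3t_{n-1}+O(n)$, and hence $t_n=O(3^n)$. Substituting this back gives
\[
\frac{t_n}{2^n}-\frac{t_{n-1}}{2^{n-1}}=O\!\left(\frac{3^{n/2}+n}{2^n}\right),
\]
which is summable. Therefore $t_n=O(2^n)$.

We prove the following by induction on $n$. For every context $\Delta$ and type $Y$ of total size at most $n$, there is a definable $\ev:T_n\otimes\Delta\to Y$ such that every definable $f:\Gamma,\Delta\to Y$ has the form
\[
f(\gamma,\delta)=\ev(h(\gamma),\delta)
\]
for some definable $h:\Gamma\to T_n$. The case $n=0$ is vacuous. Splitting tensors does not change the size, so we may assume that no component of $\Delta$ is a tensor.

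A \emph{move} describes a right rule, or a left rule that involves a component of $\Delta$, omitting everything about $\Gamma$ and about constants. It records the name of the rule, the components of $\Delta$ involved, and any choice of half or summand. For a test, it records the relation and, for each argument, either a component of $\Delta$ or the mark ``stored''. For the output of an atom, it likewise records a component of $\Delta$ or ``stored''. For the right rule for $\otimes$, it records the partition of $\Delta$. For a suitable $C$, depending only on the vocabulary, there are at most $2^{Cn}$ moves.

A move determines the part of $\Delta$ and the output type in each of its premises. Their total size is at most $n-1$. In the right rule for $\otimes$, the sizes for the two premises add up to at most $n$, so the smaller is at most $\lfloor n/2\rfloor$.

The function $\ev$ reads a move from the factor $2^{\otimes Cn}$, and returns a constant if the bits encode no move. It performs the move, taking stored atoms from the factor $\A^r$. It continues with the evaluation functions given by the induction hypothesis, as follows.
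\begin{itemize}
\item If there is one premise, it uses the first half of $T_{n-1}\with T_{n-1}$.
\item For Case and Test, it uses the half selected by the outcome.
\item For the right rule for $\with$, it applies the diagonal, and uses the $i$-th half for the $i$-th coordinate.
\item For the right rule for $\otimes$, it uses the first half for the larger premise and $T_{\lfloor n/2\rfloor}$ for the smaller one.
\end{itemize}
Each of these continuations is definable, and so is the case analysis on the bits.

We construct $h$ by a second induction, on the number of nodes in $\Gamma$. By Proposition~\ref{prop:rule}, some rule applies to $f$, and its premises are definable. If it is a left rule that involves only $\Gamma$, we obtain functions into $T_n$ for the premises, and combine them by the same rule.

Otherwise the rule determines a move. Then $h$ writes this move into the first factor, and puts the constants and the atoms of $\Gamma$ that the move needs into $\A^r$. It places the functions obtained for the premises, by induction on $n$, where $\ev$ expects them. Unused places are filled with constants. This is definable, because stored components do not occur in the premises, and the premises of the rule for $\otimes$ use disjoint parts of $\Gamma$. In all other cases with two premises, the two functions are joined by $\with$ and may share their input. The required equation holds by construction.

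\subparagraph{Lower bound.}
Let $T$ be a weak function space for $\A^{n-1}$ and $\A$. Fix a program for $\ev$, and let $S$ be its finite set of constants. By induction on programs, every output atom occurs in the input or is a constant of the program.

Fix distinct atoms $c,d$. Let $f:\A^{n-1}\to\A$ compare each argument with $c$, and return a different constant for each of the $2^{n-1}$ outcomes. Choose these constants outside $S\cup\{c,d\}$. Taking $X=1$ gives $t\in T$ with $f=\ev(t,-)$. All $2^{n-1}$ constants are returned on inputs from $\{c,d\}^{n-1}$, so all of them occur in $t$. Hence $T$ has at least $2^{n-1}$ leaves. \qed

\subsection{Proof of Theorem~\ref{thm:range}}

Condition 2 is a special case of condition 1. For the converse, generalise two rules. Test may use any read-once atomic formula, and the right rule for $\A$ may return any read-once term. In both, the variables are filled with constants and distinct components. The three properties of the rules still hold, as regards definability. We first show that some rule applies to every definable function.

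Identify a finite nonempty set $D$ of read-once terms with the linear type $\sum_{t\in D}\A^{n_t}$, where $n_t$ is the number of variables of $t$. Let $X[D]$ be the type $X$ with $D$ substituted for $\A$. Evaluating terms gives a function $\mathrm{val}:X[D]\to X$.

\emph{Claim.} For every definable $f:X\to Y$ and every $D$, there are $D'$ and $f':X[D]\to Y[D']$ with $\mathrm{val}\circ f'=f\circ\mathrm{val}$. Moreover, $f'$ is definable over a finite relational vocabulary that consists of read-once atomic formulas of $\A$, including equality.

The proof is by induction on a program for $f$. Structural primes keep $D$, and a constant uses the term that is a single variable. A function symbol is applied formally to the input terms, which gives a finite set $D'$. A relation inspects the shapes of the input terms and tests the corresponding atomic formula. Composition is immediate. For the other combinators, take the union of the two sets $D'$. This proves the claim.

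Apply the claim to $f:\Gamma\to Y$, with $D$ consisting of a single variable. Then $f=\mathrm{val}\circ f'$, and Proposition~\ref{prop:rule} is available for $f'$ and its finite vocabulary. If a left rule applies to $f'$, then it applies to $f$. The same holds for a right rule, if $Y\neq\A$.

It remains to consider the case where $Y=\A$ and no left rule applies to $f'$. The output type $D'$ has no $\with$. A left rule that applies to a premise of the right rule for $+$ or $\otimes$ also applies to its conclusion. So, by induction on the output type, $f'$ is built by right rules alone. It selects one term and fills its variables with constants and distinct components. Thus the generalised right rule applies to $f$.

Now repeat the upper bound of Theorem~\ref{thm:size}, replacing the factor $\A^r$ of $T_n$ by
\[
U_1\otimes\dots\otimes U_n\ \otimes\ U'_0\otimes\dots\otimes U'_n.
\]
The move for a test or a term now records only the set of components of $\Delta$ that it reads. If there are $k$ of them, then $h$ uses condition 2 to summarise the other arguments in $U_k$ or $U'_k$, and $\ev$ applies $e_k$ or $e'_k$. The rest of the proof is unchanged. \qed

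\section{The two impossibility results}\label{app:negative}

We use one consequence of Proposition~\ref{prop:rule}. A definable function from a single box to a sum of copies of $1$ depends on at most one half of the box. Indeed, either Drop or Choose applies, or the output type is $1$, or we can pass to a summand and use induction.

\begin{proof}[Proof of Proposition~\ref{prop:arity}]
Take $n>\max(k,2)$. Let $X=(2\with2)^{\otimes n}$, and write its elements as pairs $(a,b)$ of vectors in $\{0,1\}^n$, with box $i$ holding $a_i\with b_i$. Let $Y$ be a sum of $2^n$ copies of $1$, identified with $\{0,1\}^n$. Indices are taken modulo $n$. Define
\[
C_i=\{a: a_{i+1}=1\text{ and }a_j=0\text{ for all }j\notin\{i,i+1\}\}.
\]
These sets are pairwise disjoint. Let $f(a,b)$ be $a$, except that $a_i$ is replaced by $b_i$ if $a\in C_i$.

The function $f$ is surjective, since $f(a,a)=a$. It depends on each $b_i$. It also depends on each $a_i$, as one sees by comparing $a=0$ with the $i$-th unit vector. So no rule applies to $f$ on the context of $n$ boxes, and $f$ is not definable.

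However, for each $i$, some definable $f_i$ agrees with $f$ whenever $a\notin C_i$. It reads $a_i,a_{i-1},a_{i-2},\dots$ until it finds some $a_j=1$, and outputs $0$ if there is none. Each time it reads a box $\ell$ in this phase, we know that $a\notin C_\ell$: for $\ell=i$ by assumption, and afterwards because $a_{\ell+1}=0$. Once $a_j=1$ is found, $a$ can belong only to $C_{j-1}$. If box $j-1$ has already been read, then all of $a$ is known and is the output. Otherwise, $f_i$ reads $a_\ell$ from all remaining boxes except $j-1$. This determines whether $a\in C_{j-1}$, and it reads the appropriate half of the last box.

Suppose that relations as in the statement exist. Some $F\in\mathcal F$ works for all of $f_1,\dots,f_n$. Any $k$ inputs avoid some $C_i$, so $f$ agrees with $f_i$ on them. Hence $f$ preserves $R^g$ for all $g\in F$, and so it is definable, a contradiction.
\end{proof}

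\begin{proof}[Proof of Proposition~\ref{prop:unique}]
There are six definable functions $2\with2\to2$: the constants, the projections and their negations. If $h$ is always unique, then taking $X=1$ shows that the weak function space $T$ has six elements, one for each function.

One-element types are definably isomorphic to $1$, and can be deleted from products of either kind. It follows that types with two or three elements are isomorphic to sums of copies of $1$. Write $3$ for $2+1$. Since $2\otimes3\cong3+3$, the type $T$ is isomorphic to $2\with3$ or to a sum.

Suppose that $T=2\with3$. For each $y$, the function $\ev(-,y)$ depends on at most one half of $T$, and it takes each value exactly three times. So it depends only on the first half. These functions then cannot separate six elements, a contradiction.

Suppose that $T$ is a sum, and let $\tau:T\to2$ indicate the summand. The function
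\[
(t,y)\mapsto(\tau(t),\ev(t,y))\in2\otimes2
\]
is definable. For $i\in\{0,1\}$, let $h_i:2\with2\to T$ be the currying of the definable function $(x,y)\mapsto x_{y_i}$. Fixing $y$ shows that $x\mapsto(\tau(h_i(x)),x_j)$ is definable, for both $j=0$ and $j=1$. Each of these two functions depends on one half of $x$ only, which must be $x_j$. So $\tau\circ h_i$ is constant. The images of $h_0$ and $h_1$ cover $T$, and both contain the two constant functions. Hence $\tau$ is constant, which is impossible because both summands are nonempty.
\end{proof}

\end{document}
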